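\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\dn}{\partial_\nu^a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz bounds for fractional Lotka--Volterra systems]{Lotka--Volterra competition with fractional diffusion: the optimal uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded nonnegative solutions of
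\[
(-\Delta)^s u_i=f_i(x,u)-\beta u_i^p\sum_{j\ne i}a_{ij}u_j^p,\qquad i=1,\dots,k,
\]
and of the associated extension problem. For Lipschitz reaction terms we prove that the densities are locally Lipschitz continuous, uniformly in $\beta>0$. This holds for every $k\ge2$, $s\in(0,1)$ and $p>0$, and for arbitrary, possibly asymmetric, coefficients $a_{ij}>0$. The estimate is optimal, and we also find the optimal modulus of continuity of the extensions. One ingredient is a sharp Friedland--Hayman inequality for the weight $y^{1-2s}$.
\end{abstract}

\maketitle

\section{Introduction}

The system
\begin{equation}\label{eq:sys}
(-\Delta)^s u_i=f_i(x,u)-\beta u_i^p\sum_{j\ne i}a_{ij}u_j^p,\qquad i=1,\dots,k,
\end{equation}
describes $k\ge2$ nonnegative densities that diffuse and compete. Here $p>0$, $a_{ij}>0$, and $\beta>0$ measures the strength of the competition. As $\beta\to+\infty$ the densities segregate, and the basic question is how much regularity survives uniformly in $\beta$.

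For $s=1$ the answer is Lipschitz continuity. Conti, Terracini and Verzini \cite{CTV} obtained uniform H\"older bounds, and Lipschitz bounds for two densities. Lipschitz bounds for symmetric interactions are due to Wang and Zhang \cite{WZ} and to Soave and Zilio \cite{SZ}. The asymmetric case, with exponents at least $1$, was settled recently by Zhang \cite{Z}.

For $0<s<1$, competition of variational type is studied in \cite{TVZ1,TVZ2,TZ}, and a system of two densities with one local and one fractional diffusion in \cite{AM}. System \eqref{eq:sys} was treated by Verzini and Zilio \cite{VZ} through the extension of \cite{CS}, that is, through the problem
\[
\begin{cases}
L_av_i=0&\text{in }B_1^+,\\
\dn v_i=f_{i,\beta}(x,v)-\beta v_i^p\sum_{j\ne i}a_{ij}v_j^p&\text{on }D_1.
\end{cases}\leqno{(P)_\beta}
\]
Here $X=(x,y)\in\R^N\times\R$, $B_r^+=B_r\cap\{y>0\}$, $D_r=B_r\cap\{y=0\}$, $a=1-2s$, and
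\[
L_av=-\operatorname{div}(y^a\nabla v),\qquad \dn v=-\lim_{y\to0^+}y^a\partial_yv .
\]
Solutions are weak solutions in the Sobolev space $H^{1;a}$ with weight $y^a$.

For $k=2$, Verzini and Zilio proved uniform $C^{0,\alpha}$ bounds for all $\alpha<\min(1,2s)$, and Lipschitz continuity of the traces of the limits. For $k\ge3$ they obtained some exponent $\alpha>0$, provided that $p\ge1$ or $a_{ij}\equiv1$. They reached all $\alpha<\min(1,2s)$ when $a_{ij}\equiv1$ and either $s=1/2$ or $s<1/4$. They also pointed out that no exact Alt--Caffarelli--Friedman formula was available for $s\ne1/2$. We know of no later improvement of these results.

We remove all the restrictions on $k$, $s$, $p$ and $a_{ij}$, and we reach the endpoint.

\begin{theorem}\label{thm:holder}
Let $k\ge2$, $s\in(0,1)$, $p>0$ and $a_{ij}>0$. Let $v$ be a nonnegative solution of $(P)_\beta$ with $v_i\le\bar m$. Assume that the $f_{i,\beta}$ are continuous and bounded by $\ell$ on $D_1\times[0,\bar m]^k$. If $0<\alpha\le1$ and $\alpha<2s$, then
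\[
\|v\|_{C^{0,\alpha}(\overline{B^+_{1/2}})}\le C,
\]
where $C$ depends only on $N,k,s,p,(a_{ij}),\bar m,\ell,\alpha$. In particular, for $s>1/2$ the solutions are uniformly Lipschitz continuous.
\end{theorem}

\begin{theorem}\label{thm:lip}
Assume in addition that the $f_{i,\beta}$ are $\ell$-Lipschitz on $D_1\times[0,\bar m]^k$. Then, for every $s\in(0,1)$,
\[
\|\nabla_xv\|_{L^\infty(B^+_{1/2})}\le C,
\]
where $C$ depends only on $N,k,s,p,(a_{ij}),\bar m,\ell$. In particular the traces $v_i(\cdot,0)$ are uniformly Lipschitz continuous. Moreover $|v(X)-v(X')|\le C\omega_s(|X-X'|)$ in $B^+_{1/2}$, where
\[
\omega_s(r)=r^{2s}\ \text{ if }s<\tfrac12,\qquad \omega_{1/2}(r)=r\log\tfrac er,\qquad \omega_s(r)=r\ \text{ if }s>\tfrac12 .
\]
\end{theorem}

Passing to the extension, both theorems apply to bounded nonnegative solutions of \eqref{eq:sys}.

\begin{corollary}\label{cor:lim}
Under the assumptions of Theorem \ref{thm:holder}, every sequence of solutions with $\beta_n\to+\infty$ has a subsequence converging in $(H^{1;a}\cap C^{0,\alpha})(\overline{B^+_{1/2}})$ for all $\alpha<\min(1,2s)$. The limit satisfies $v_iv_j=0$ on $D_{1/2}$ for $i\ne j$. Under the assumptions of Theorem \ref{thm:lip}, its traces are Lipschitz continuous.
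\end{corollary}

\begin{remark}
None of the moduli in Theorem \ref{thm:lip} can be improved; see Section \ref{sec:lim}. For $s\le1/2$ some regularity of the reaction terms is needed, because bounded conormal data do not give Lipschitz traces even in the linear problem.
\end{remark}

The proofs rely on the following inequality. Let $\gm$ be the probability measure on $\R^{N+1}_+$ proportional to $y^ae^{-|X|^2/2}\,dX$.

\begin{theorem}\label{thm:FH}
Let $N\ge1$ and $a\in(-1,1)$. If $z_1,z_2\in H^1(\gm)$ are nonnegative and nontrivial, and $z_1z_2=0$, then
\[
\frac{\int|\nabla z_1|^2d\gm}{\int z_1^2\,d\gm}+\frac{\int|\nabla z_2|^2d\gm}{\int z_2^2\,d\gm}\ge2 .
\]
\end{theorem}

For $a=0$ this is the Gaussian form of the Friedland--Hayman inequality \cite{FH}, associated with Beckner, Kenig and Pipher (see \cite[Chapter 12]{CSa}). The usual proof symmetrizes, while ours uses only the bottom of the spectrum. It follows that the exponent $\mu(s,N)$ in the monotonicity formula of \cite[Section 4]{VZ}, shown there to lie in $[1/2,1]$, always equals $1$ (Remark \ref{rem:mu}).

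In Section \ref{sec:holder} we derive Theorem \ref{thm:holder} from a monotonicity formula with errors. It is of Alt--Caffarelli--Friedman type \cite{ACF}, with a Gaussian weight as in \cite{C}, and it is applied to the combinations $\hat v_i$ of \cite{CTV,VZ}. Perturbed formulae of this type are also the main tool of \cite{SZ,Z}.

For $s\le1/2$ this does not give Lipschitz traces, since at small scales the solutions are dominated by $y^{2s}$, which has zero trace. If $(a_{ij})$ is symmetric, one can apply Kato's inequality to the $\ell^1$ norm of a difference of two solutions, an idea of Wang and Zhang \cite{WZ}. That argument uses the symmetry. In Section \ref{sec:cones} we construct other norms, each of which works on a certain cone of values of the densities. In Section \ref{sec:blow} we show that, after a blow-up, the densities stay in one of these cones.

\section{Preliminary results}\label{sec:prel}

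Except in Theorem \ref{thm:FH} and Remark \ref{rem:mu} we assume $N\ge2$, which is possible by adding a dummy variable. We write $B_r^+(x_0)$ and $D_r(x_0)$ for balls centered at $(x_0,0)$, and $\langle z\rangle_r$ for the mean of $z$ on $B_r^+$ with weight $y^a$. An exponent $\gamma$ is \emph{admissible} if $0<\gamma\le1$ and $\gamma<2s$. We denote by $P$ the Poisson operator of $L_a$, whose kernel is $c\,y^{2s}(|x|^2+y^2)^{-(N+2s)/2}$.

We use two explicit $L_a$-harmonic functions:
\[
Y=\frac{y^{2s}}{2s},\qquad \Psi_{x_0}=|x-x_0|^2-\frac N{1+a}y^2+b\,y^{2s},\quad b=1+\frac N{1+a}.
\]
They satisfy $\dn Y=-1$, $\dn\Psi_{x_0}=-2sb$, and $\Psi_{x_0}\ge|x-x_0|^2+y^2$ for $y\le1$.

The next lemma collects linear estimates. We use them also in rescaled form and for other pairs of concentric balls.

\begin{lemma}\label{lem:lin}
Let $z\in H^{1;a}(B_2^+)\cap C(\overline{B_2^+})$ and $\lambda\ge0$. Assume first that $z\ge0$ and $L_az\le0$.
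\begin{enumerate}
\item[(i)] If $\dn z\le\lambda+\Lambda z$, then $\sup_{B_1^+}z\le C(m,\Lambda)\big(\langle z^m\rangle_2^{1/m}+\lambda\big)$ for every $m>0$.
\item[(ii)] If $\dn z\le0$ and $z$ vanishes on at least one third of $D_1$, then $\sup_{B_1^+}z\le\theta\sup_{B_2^+}z$, where $\theta=\theta(N,s)<1$.
\end{enumerate}
Assume now instead that $L_az=0$ and that $q=\dn z$ is bounded.
\begin{enumerate}
\item[(iii)] If $q\ge-\lambda$, then $\langle z\rangle_1\le z(0)+C\lambda$.
\item[(iv)] If $|q|\le\lambda$ and $\gamma$ is admissible, then $\|z\|_{C^{0,\gamma}(B_1^+)}\le C(\sup|z|+\lambda)$.
\item[(v)] If $q\le0$, then $z(x,y)\ge z(x,0)-Cy^2\sup|z|$ in $B_1^+$.
\item[(vi)] If $z\ge0$ and $q\le\lambda$, then $z\ge\big(c\sup_{B_1^+}z-C\lambda\big)y^{2s}$ in $B_1^+$.
\end{enumerate}
Finally, every $L_a$-harmonic $z\in C(\overline{B_2^+})$ satisfies
\begin{enumerate}
\item[(vii)] $z\le\sup_{D_2}z^++Cy^{2s}\sup z^+$ in $B_1^+$.
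\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is the local boundedness estimate of \cite{FKS} and \cite[Section 2.2]{JLX}, where the weak Harnack inequality can also be found.

For (ii), let $\sup z=1$ and suppose that $\sup_{B_1^+}z$ is close to $1$. By the weak Harnack inequality, $1-z$ is small in $L^1(B_{3/2}^+,y^a)$. By Caccioppoli's inequality it is bounded in $H^{1;a}(B_{3/2}^+)$. The trace operator is compact, so $1-z$ is small in $L^2(D_1)$, a contradiction.

Item (iii) is the mean value inequality for the supersolution $z-\lambda Y$.

For (iv) and (v), write $z=h+\Gamma*(q\mathbf 1_{D_{3/2}})$, where $\Gamma=c|X|^{2s-N}$ is the fundamental solution and $\dn h=0$ on $D_{3/2}$. In $B_1^+$ the functions $\nabla h$ and $y^{-2}(h(x,y)-h(x,0))$ are bounded in terms of the weighted $L^1$ norm of $h$ (see \cite[Section 2]{CSS}). In case (iv), the gradient of the potential is at most $C\lambda y^{\gamma-1}$. In case (v), testing with a cutoff gives $\int_{D_{3/2}}|q|\le C\sup|z|$, and the potential is nondecreasing in $y$.

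For (vi), Harnack chains give $z\le Cy^{-C}z(0,1)$ in $B^+_{3/2}$. Hence (i), with $m$ small, yields $\sup_{B_1^+}z\le C(z(0,1)+\lambda)$. Moreover $z\ge c\,z(0,1)y^{2s}$ in $B_1^+$. This follows from Harnack's inequality and comparison with $y^{2s}-|x-x_0|^2+\frac N{1+a}y^2$ in a thin cylinder over $D_{1/2}(x_0)$, for $x_0\in D_1$.

For (vii), compare $z$ with $\sup_{D_2}z^++\Psi_{x_0}\sup z^+$ in $B_1^+(x_0)$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $r\le1$, and let $z$ be continuous and $L_a$-harmonic in $B_r^+(x_0)$, with $q=\dn z$ continuous. Let $\mu r^2>\sup z-z(x_0,0)$. Then every maximum point $x^*$ of $z(x,0)-\mu|x-x_0|^2$ on $\overline{D_r(x_0)}$ satisfies
\[
z(x^*,0)\ge z(x_0,0),\qquad q(x^*)\ge-2sb\mu .
\]
\end{lemma}

\begin{proof}
The function $w=z-\mu\Psi_{x_0}$ is smaller than $w(x_0,0)$ on the curved boundary. So it attains its maximum at $(x^*,0)$, and $x^*\in D_r(x_0)$. If $\dn w(x^*)<0$, the even extension of $w$ is a subsolution near $(x^*,0)$. By the strong maximum principle it is constant there, which contradicts $\dn w(x^*)<0$.
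\end{proof}

\begin{lemma}\label{lem:harnack}
Let $z\ge0$ be $L_a$-harmonic in $B_2^+$, with $q=\dn z\le\lambda$ continuous. Then
\[
\sup_{B_1^+}z\le C\Big(z(0)+\lambda+\sup\{q^-(x):x\in D_1,\ z(x,0)\le z(0)\}\Big).
\]
\end{lemma}

\begin{proof}
Let $m=c\sup_{B_1^+}z-C\lambda$ be as in Lemma \ref{lem:lin}(vi). Then $my^{2s}-z\le0$ in $B_1^+$. Apply Lemma \ref{lem:touch} to this function, with any $\mu>z(0)$. We find $x^*\in D_1$ with $z(x^*,0)\le z(0)$ and $2sm\le2sb\mu-q(x^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FH}]
Norms are taken in $L^2(\gm)$. Products of Hermite polynomials in $x$, of degree $n$, and Laguerre polynomials $L_j^{((a-1)/2)}(y^2/2)$ form an orthogonal basis of $L^2(\gm)$. They are eigenfunctions of the form $\int|\nabla z|^2d\gm$, with eigenvalue $n+2j$. Thus the eigenvalue $0$ corresponds to the constants, the eigenvalue $1$ to $x_1,\dots,x_N$, and all other eigenvalues are at least $2$.

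Normalize $\|z_1\|=\|z_2\|=1$, and set $z=z_1-z_2$, $m=\int z\,d\gm$ and $\xi=\int zx\,d\gm\in\R^N$. Since $\|z\|^2=2$, Bessel's inequality gives
\[
\|\nabla z_1\|^2+\|\nabla z_2\|^2=\|\nabla z\|^2\ge|\xi|^2+2(2-m^2-|\xi|^2)=4-Q,\qquad Q=2m^2+|\xi|^2 .
\]
We must show that $Q\le2$. Let $g=2m+\xi\cdot x$. Since $z_1,z_2\ge0$,
\[
Q=\int zg\,d\gm\le\|g^+\|+\|g^-\| .
\]
Let $\varphi$ be the standard Gaussian density on $\R$. The function $I(t)=\int_0^\infty r^2\varphi(r-t)\,dr$ is log-concave, being a marginal of a log-concave function \cite{Pr}. Hence $I(t)I(-t)\le I(0)^2=1/4$. If $\xi\ne0$, then $\|g^\pm\|^2=|\xi|^2I(\pm2m/|\xi|)$. So $2\|g^+\|\|g^-\|\le|\xi|^2$, and this is trivially true if $\xi=0$. Therefore
\[
Q^2\le\|g\|^2+|\xi|^2=4m^2+2|\xi|^2=2Q.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:mu}
Let $\phi$ be a function on the upper half sphere with weighted Rayleigh quotient $\lambda>0$, and let $\gamma>0$ solve $\gamma(\gamma+N-2s)=\lambda$. In polar coordinates one checks that the Rayleigh quotient of $|X|^\gamma\phi(X/|X|)$ with respect to $\gm$ equals $\gamma$. So the characteristic exponents of two disjoint subsets of the half sphere have sum at least $2$, with equality for $\{\pm x_1>0\}$. In the notation of \cite{VZ}, $\mu(s,N)=1$.
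\end{remark}

\section{Uniform H\"older bounds}\label{sec:holder}

For $t\in\R^k$ we set $|t|=\sum_i|t_i|$ and
\[
c_{ij}=\frac{a_{ij}}{a_{ji}},\qquad \hat t_i=t_i-\sum_{j\ne i}c_{ij}t_j .
\]
For $t\in[0,\infty)^k$ we set
\[
F_i(t)=t_i^p\sum_{j\ne i}a_{ij}t_j^p,\qquad R_i(t)=-\widehat{F(t)}_i=\sum_{j\ne i}\sum_{h\ne i,j}c_{ij}a_{jh}t_j^pt_h^p\ge0 .
\]
The trace of $v$ is denoted by $u$.

For $\lambda>0$, let $\cS_\lambda(B_r^+)$ be the class of nonnegative $v\in H^{1;a}\cap C(\overline{B_r^+})$ such that
\[
L_av_i=0,\qquad \dn v_i=f_i(x)-\beta F_i(u),
\]
for some $\beta>0$ and some continuous $f_i$ with $|f_i|\le\lambda$. Bounded solutions of $(P)_\beta$ are continuous, so they belong to such a class on every smaller ball. The map $v\mapsto v((x_0,0)+r\,\cdot)/A$ changes $\beta$ into $\beta r^{2s}A^{2p-1}$ and $\lambda$ into $\lambda r^{2s}/A$. No constant below depends on $\beta$. The letter $\kappa$ denotes an exponent in $(0,1)$ that depends only on $N,k,s,p,(a_{ij})$ and may decrease from line to line.

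We have
\begin{equation}\label{eq:hat}
\dn\hat v_i=\hat f_i+\beta R_i(u),
\end{equation}
and testing the equation with a radial cutoff gives
\begin{equation}\label{eq:mass}
\int_{D_\rho(x)}\beta|F(u)|\le C\rho^{N-2s}\Big(\sup_{B^+_{2\rho}(x)}|v|+\lambda\rho^{2s}\Big).
\end{equation}
We first estimate the second largest density, $\tau(x)=\max_{i\ne j}\min(u_i(x),u_j(x))$.

\begin{lemma}\label{lem:overlap}
Let $v\in\cS_\lambda(B_2^+)$, with $|v|\le1$ and $\lambda\le1$. Then, on $D_1$,
\[
\tau\le C\beta^{-\kappa}\qquad\text{and}\qquad\tau\le C(|u(0)|+\lambda)^\kappa .
\]
\end{lemma}

\begin{proof}
Fix $x\in D_1$ and suppose that $\tau=\tau(x)=\min(u_i(x),u_j(x))>0$. The functions $z_l=(v_l+\lambda Y-\tau/2)^+$, $l=i,j$, are bounded subsolutions. By \eqref{eq:mass}, for $\rho\le1/2$ the set where both are positive occupies a fraction at most $C\rho^{-2s}/(\beta\tau^{2p})$ of $D_\rho(x)$. This fraction is at most $1/3$ if $\rho\ge\rho_*:=(3C/(\beta\tau^{2p}))^{1/(2s)}$. In that case one of $z_i,z_j$ vanishes on a third of $D_\rho(x)$.

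By Lemma \ref{lem:lin}(ii), the product $\Pi(\rho)$ of the suprema of $z_i$ and $z_j$ on $B_\rho^+(x)$ satisfies $\Pi(\rho)\le\theta\Pi(2\rho)$ for $\rho_*\le\rho\le1/2$. Since $\tau^2/4\le\Pi\le C$, iteration gives $\tau^2\le C\rho_*^\kappa$. This yields the first bound.

Let $\sigma=|u(0)|+\lambda$. Lemma \ref{lem:harnack}, applied to $|v|$, gives $\tau\le C(\sigma+\beta\sigma^{2p})$. We use this if $\beta\le\sigma^{-p}$, and the first bound otherwise.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $v\in\cS_\lambda(B_1^+)$, with $|v|\le1$ and $\lambda\le1$, and let $0<r\le1$. Put $\sigma(\rho)=|u(0)|+\lambda\rho^{2s}$. Let $\omega$ be nondecreasing on $[r,1]$, with $\omega(\rho)/\rho$ nonincreasing and
\[
\sup_{B_\rho^+}|v|+\sigma(\rho)\le\omega(\rho).
\]
Then, with $\epsilon=\sigma/\omega$,
\[
\sup_{D_r}|u|\le Cr+C\epsilon(r)^\kappa\omega(r)+Cr\Big(\int_r^1\epsilon(\rho)^\kappa\omega(\rho)^4\frac{d\rho}{\rho^5}\Big)^{1/4}.
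\]
\end{proposition}

\begin{proof}
We may assume $r\le1/16$. Fix an index $i$.

\emph{Step 1: the interaction error.} Let $r\le\rho\le1/2$. Lemma \ref{lem:overlap}, applied to $v(\rho\,\cdot)/\omega(2\rho)$, gives
\begin{equation}\label{eq:tau}
\tau\le C\epsilon(\rho)^\kappa\omega(\rho)\quad\text{on }D_\rho .
\end{equation}
Where $\hat u_i>0$ we have $u_h\le Cu_i$, and hence $u_h\le C\tau$, for all $h\ne i$. At such points of $D_\rho$, with $p'=\min(p,1)$,
\[
u_iu_j^pu_h^p=u_i^{1-p}u_h^p\cdot u_i^pu_j^p\le C\omega(\rho)^{1-p'}\tau^{p'}F_i(u)\qquad(j,h\ne i).
\]
By \eqref{eq:mass} and \eqref{eq:tau},
\begin{equation}\label{eq:err}
\int_{D_\rho}\big(\beta\hat u_i^+R_i(u)+\lambda|u|\big)\le C\rho^{N-2s}\epsilon(\rho)^\kappa\omega(\rho)^2 .
\end{equation}

\emph{Step 2: monotonicity.} Let $\eta\in C_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$, and put $z_\pm=\eta\hat v_i^\pm$. Let $G_\rho=c\rho^{2s-N-2}e^{-|X|^2/(2\rho^2)}$, so that $y^aG_\rho\,dX$ is the dilation of $\gm$ by the factor $\rho$. For $r\le\rho\le1/8$ set
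\[
H_\pm(\rho)=\int y^az_\pm^2G_\rho,\qquad E_\pm(\rho)=\rho^2\int y^a\nabla z_\pm\cdot\nabla(z_\pm G_\rho).
\]
Then
\[
\rho H_\pm'=2\int y^az_\pm(X\cdot\nabla z_\pm)G_\rho=2\rho^2\int y^a|\nabla z_\pm|^2G_\rho-2E_\pm .
\]
By Theorem \ref{thm:FH},
\begin{equation}\label{eq:acf}
\big(\rho^{-4}H_+H_-\big)'\ge-2\rho^{-5}(E_+H_-+E_-H_+).
\end{equation}
For $w=\hat v_i^\pm$ we have
\[
\nabla(\eta w)\cdot\nabla(\eta wG_\rho)=\nabla w\cdot\nabla(\eta^2wG_\rho)+w^2\nabla\eta\cdot\nabla(\eta G_\rho).
\]
So \eqref{eq:hat} and $R_i\ge0$ give
\[
E_\pm\le C\rho^{2s-N}\int_{D_{1/4}}\big(\beta\hat u_i^+R_i(u)+\lambda|u|\big)e^{-|x|^2/(2\rho^2)}+Ce^{-c/\rho^2}.
\]
We split the integrals into dyadic annuli, and use \eqref{eq:err} together with $\omega(2\rho)\le2\omega(\rho)$ and $\sigma(2\rho)\le4\sigma(\rho)$. This yields
\[
E_\pm\le C\epsilon^\kappa\omega^2+Ce^{-c/\rho^2},\qquad H_\pm\le C\min(1,\omega^2).
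\]
Integrating \eqref{eq:acf} from $r$ to $1/8$, we obtain
\begin{equation}\label{eq:prod}
H_+(r)H_-(r)\le Cr^4\Big(1+\int_r^1\epsilon^\kappa\omega^4\frac{d\rho}{\rho^5}\Big).
\end{equation}
Now $\langle\hat v_i^\pm\rangle_{2r}\le CH_\pm(r)^{1/2}$. By \eqref{eq:hat} and Lemma \ref{lem:lin}(iii), also $\langle\hat v_i^+\rangle_{2r}\le\langle\hat v_i^-\rangle_{2r}+C\sigma(r)$. Hence
\begin{equation}\label{eq:mean}
\langle\hat v_i^+\rangle_{2r}\le C\big(H_+(r)H_-(r)\big)^{1/4}+C\sigma(r).
\end{equation}

\emph{Step 3: the pointwise bound.} Write $\epsilon,\omega$ for their values at $r$. With $\kappa$ as in \eqref{eq:tau}, put
\[
T=\epsilon^{\kappa/2}\omega,\qquad\vartheta=C_1\epsilon^{\kappa p/2},\qquad z=(\hat v_i+\vartheta v_i-T)^+,
\]
where $C_1$ is a large constant. If $\vartheta>1$, then $\epsilon\ge c$ and the statement is trivial. Otherwise, at the points of $D_{2r}$ where $z>0$ we have $u_i\ge T/2$ and $u_h\le C\tau$ for $h\ne i$. At these points
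\[
R_i(u)\le C(\tau/T)^pF_i(u)\le\vartheta F_i(u).
\]
Therefore $L_az\le0$ and $\dn z\le C\lambda$ in $B_{2r}^+$. Lemma \ref{lem:lin}(i) gives
\[
\sup_{D_r}\hat u_i^+\le T+C\big(\langle\hat v_i^+\rangle_{2r}+\vartheta\omega+\sigma(r)\big).
\]
Since $u_i\le\hat u_i^++C\tau$, the statement follows from \eqref{eq:tau}, \eqref{eq:prod} and \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\gamma$ be admissible, and let $v\in\cS_1(B_1^+)$ with $|v|\le1$. Then $|v(X)|\le C(|u(0)|+|X|^\gamma)$ in $B_1^+$.
\end{lemma}

\begin{proof}
Take any $r_0\in(0,1]$ with $r_0^\gamma\ge|u(0)|$. Let $K\ge1$ be the least constant such that $\sup_{B_\rho^+}|v|+\sigma(\rho)\le K\rho^\gamma$ on $[r_0,1]$. It suffices to bound $K$.

With $\omega=K\rho^\gamma$ we have $\epsilon(\rho)\le K^{-1}\big((r_0/\rho)^\gamma+\rho^{2s-\gamma}\big)$. Hence $\int_{r_0}^1\epsilon^\kappa\,d\rho/\rho\le CK^{-\kappa}$. Since $\gamma\le1$, we have $r^4\rho^{4\gamma-4}\le r^{4\gamma}$ for $\rho\ge r$. Proposition \ref{prop:trace}, used for all $r\in[r_0,1]$, now gives
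\[
|u(x)|\le CK^{1-\kappa/4}(r_0^\gamma+|x|^\gamma)\quad\text{on }D_1 .
\]
As $\gamma<2s$, the function $P[|x|^\gamma]$ is finite, homogeneous, and comparable to $|X|^\gamma$. By the maximum principle, $|v(X)|\le CK^{1-\kappa/4}(r_0^\gamma+|X|^\gamma)$ in $B_1^+$. Thus $K\le CK^{1-\kappa/4}$.
\end{proof}

Theorem \ref{thm:holder} follows from the next proposition by scaling and covering.

\begin{proposition}\label{prop:holder}
Let $\gamma$ be admissible, and let $v\in\cS_1(B_1^+)$ with $|v|\le1$. Then $\|v\|_{C^{0,\gamma}(B_{1/2}^+)}\le C$.
\end{proposition}

\begin{proof}
By interior gradient estimates, it is enough to show that
\begin{equation}\label{eq:pt}
|v(X)-u(x_0)|\le C|X-(x_0,0)|^\gamma\qquad\text{for }x_0\in D_{5/8},\ X\in B_1^+ .
\end{equation}
Let $S=|u(x_0)|$ and $r=c_0S^{1/\gamma}$, with $c_0$ small. Lemma \ref{lem:growth}, centered at $x_0$, gives \eqref{eq:pt} when $|X-(x_0,0)|\ge r/4$. So we may assume $S>0$. The same lemma gives $|v|\le C_0S$ on $B_{2r}^+(x_0)$. Centered at $x\in D_{2r}(x_0)$, it gives $S\le C(|u(x)|+r^\gamma)$, so that $|u(x)|\ge cS$ if $c_0$ is small.

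Hence $w=v((x_0,0)+r\,\cdot)/(C_0S)$ belongs to $\cS_1(B_2^+)$, with some parameter $\tilde\beta$. It satisfies $|w|\le1$, and $|w|\ge c$ on $D_2$. We claim that $\tilde\beta|F(w)|\le C$ on $D_{1/2}$. By Lemma \ref{lem:lin}(iv), this proves \eqref{eq:pt}.

The claim is clear if $\tilde\beta$ is bounded by a constant. If $\tilde\beta$ is large, Lemma \ref{lem:overlap} shows that at each point of $D_1$ one component is at least $c/k$ and the others are at most $c/(2k)$. By connectedness the large component is always the same, say $w_1$. Given $x\in D_{1/2}$ and $j\ne1$, Lemma \ref{lem:touch} provides $x^*\in D_1$ with $w_j(x^*,0)\ge w_j(x,0)$ and $\tilde\beta F_j(w(x^*,0))\le C$. Thus $\tilde\beta w_j(x,0)^p\le C$ for every $j\ne1$, which gives the claim.
\end{proof}

\section{Contracting cones}\label{sec:cones}

Let $\cS^{\rm Lip}_\lambda$ consist of those elements of $\cS_\lambda$ for which
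\begin{equation}\label{eq:flip}
|f(x)-f(x')|\le\lambda\big(|x-x'|+|u(x)-u(x')|\big).
\end{equation}
We write $\lip u(x_0)=\limsup_{x\to x_0}|u(x)-u(x_0)|/|x-x_0|$.

\begin{definition}
A convex cone $\cK\subset[0,\infty)^k$ that meets $(0,\infty)^k$ is \emph{contracting} if there is a norm $\cN$ on $\R^k$ such that, for every $t\in\cK\cap(0,\infty)^k$,
\[
\nabla\cN(\phi)\cdot DF(t)\phi\ge0\qquad\text{for a.e. }\phi\in\R^k .
\]
\end{definition}

\begin{lemma}\label{lem:kato}
Let $\cK$ be contracting and $0<\rho\le1/2$. Let $v\in\cS_1^{\rm Lip}(B_1^+)$ satisfy $|v|\le M$ and $u(D_\rho)\subset\cK$. Then $\lip u(0)\le C(\cK,\rho,M)$.
\end{lemma}

\begin{proof}
The subdifferential $\partial\cN(\phi)$ is the convex hull of the limits of gradients at nearby points, taken outside any given null set. So $\xi\cdot DF(t)\phi\ge0$ for all $\phi$ and all $\xi\in\partial\cN(\phi)$. Integrating along a segment, we get
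\[
\xi\cdot(F(t)-F(t'))\ge0\qquad\text{for }t,t'\in\cK,\ \xi\in\partial\cN(t-t').
\]
If $t$ or $t'$ has zero entries, we first add to both the same small positive element of $\cK$.

For small $h\in\R^N$, let $\phi=v(\cdot+(h,0))-v$ and $z=\cN(\phi)$. Let $\cN_\epsilon$ be a mollification of $\cN$, and let $\eta\ge0$ be a test function supported in $B_{\rho/2}$. We test the equation of $\phi$ with $\eta\nabla\cN_\epsilon(\phi)$, use convexity, and let $\epsilon\to0$. Limit points of $\nabla\cN_\epsilon(\phi)$ belong to $\partial\cN(\phi)$, so the competition term has a favorable sign. By \eqref{eq:flip},
\[
L_az\le0,\qquad\dn z\le C(|h|+z)\qquad\text{in }B_{\rho/2}^+ .
\]
Testing the equation of $v_i$ with $\eta^2v_i$, for a cutoff $\eta$, bounds $\int_{B_\rho^+}y^a|\nabla v|^2$. Hence $\langle z^2\rangle_{\rho/2}\le C|h|^2$, and Lemma \ref{lem:lin}(i) gives $z(0)\le C|h|$.
\end{proof}

\begin{proposition}\label{prop:cones}
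There is $\delta\in(0,1)$ such that all the cones
\[
\cK_i=\{t:t_h\le\delta t_i\ \ \forall h\ne i\},\qquad\cK_{ij}=\{t:t_h\le\delta\min(t_i,t_j)\ \ \forall h\ne i,j\}
\]
are contracting. Moreover, every nonzero point of $[0,\infty)^k$ has a relative neighborhood contained in a contracting cone.
\end{proposition}

\begin{proof}
Put $m_{ij}=t_i^pt_j^p$ and $\psi_i=\phi_i/t_i$. Then
\begin{equation}\label{eq:DF}
(DF(t)\phi)_i=p\sum_{j\ne i}a_{ij}m_{ij}(\psi_i+\psi_j),\qquad
\xi\cdot DF(t)\phi=p\sum_{i<j}b_{ij}m_{ij}(\psi_i+\psi_j),
\end{equation}
where $b_{ij}=b_{ji}=\xi_ia_{ij}+\xi_ja_{ji}$. We may assume that all entries of $\phi$ are nonzero.

\emph{Step 1: the norms.} For $\cK_1$ let $H=\{2,\dots,k\}$ and
\[
\Phi(\phi)=\phi_1+\sum_{h\in H}c_{1h}\big(\phi_h^--\tfrac12\phi_h^+\big).
\]
For $\cK_{12}$ let $H=\{3,\dots,k\}$ and
\[
\Phi(\phi)=a_{21}\phi_1^++a_{12}\phi_2^-+\sum_{h\in H}\big(a_{12}c_{2h}\phi_h^++a_{21}c_{1h}\phi_h^-\big).
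\]
Both functions are convex. Let $\|\phi_H\|$ be the $\ell^1$ norm of $(\phi_h)_{h\in H}$ if $p\le1$, and its $\ell^\infty$ norm if $p>1$. Then
\[
\cN(\phi)=\max\{\Phi(\phi),\ \Phi(-\phi),\ K\|\phi_H\|\}
\]
is a norm. We fix $K$ so large that $\cN(\phi)=\Phi(\phi)>0$ forces $\phi_1>0$ in the first case, and $\phi_1>0$ or $\phi_2<0$ in the second. The constant $\delta$ is chosen afterwards. Near almost every $\phi$, the norm coincides with one of its three pieces. By symmetry it suffices to treat the first and the third.

\emph{Step 2: the piece $K\|\phi_H\|$.} Here $|\phi|\le C\|\phi_H\|$. Let $t_*=\max_jt_j$, which is attained outside $H$. If $p>1$, then for the index $h\in H$ with $|\phi_h|=\|\phi_H\|$,
\[
\sgn(\phi_h)(DF(t)\phi)_h\ge t_h^{p-1}\big(c\,t_*^p|\phi_h|-Ct_ht_*^{p-1}|\phi|\big)\ge0 .
\]
If $p\le1$, set $E=\sum_{h\in H}t_h^{p-1}|\phi_h|$. For $i\notin H$ and $h\in H$ we have $t_i^{p-1}\le t_h^{p-1}$, and therefore $t_i^{p-1}|\phi_i|\le CE$. Thus
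\[
\sum_{h\in H}\sgn(\phi_h)(DF(t)\phi)_h\ge(c-C\delta^p)\,t_*^pE\ge0 .
\]

\emph{Step 3: the piece $\Phi$ for $\cK_1$.} Let $\xi=\nabla\Phi(\phi)$. Then $b_{1h}=a_{1h}/2$ if $\phi_h>0$, and $b_{1h}=0$ if $\phi_h<0$. Also $b_{hl}<0$ for $h,l\in H$. Since $\psi_1>0$ and $m_{hl}\le\delta^pm_{1h}$, formula \eqref{eq:DF} gives
\[
\xi\cdot DF(t)\phi\ge(c-C\delta^p)\sum_{h\in H}m_{1h}\psi_h^+\ge0 .
\]

\emph{Step 4: the piece $\Phi$ for $\cK_{12}$.} Now $\xi_1=a_{21}\mathbf 1_{\{\phi_1>0\}}$ and $\xi_2=-a_{12}\mathbf 1_{\{\phi_2<0\}}$. For $h\in H$ we find:
\begin{itemize}
\item if $\phi_h>0$, then $b_{1h}\ge c$ and $b_{2h}\ge0$, with $b_{2h}=0$ when $\phi_2<0$;
\item if $\phi_h<0$, then $b_{2h}\le-c$ and $b_{1h}\le0$, with $b_{1h}=0$ when $\phi_1>0$.
\end{itemize}
For $h,l\in H$ we have $m_{hl}\le\delta^p\min(m_{1h},m_{2h})$. So the terms of \eqref{eq:DF} containing $\psi_h$ have sum at least $(c-C\delta^p)\min(m_{1h},m_{2h})|\psi_h|\ge0$.

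It remains to consider the terms containing $\psi_1$ and $\psi_2$. If $\phi_1>0>\phi_2$, then $b_{12}=0$ and $b_{1h}\ge0\ge b_{2h}$, so all these terms are nonnegative. Otherwise $\phi_1$ and $\phi_2$ have the same sign, and $b_{12}=a_{12}a_{21}\sgn\phi_1$. Since $m_{1h},m_{2h}\le\delta^pm_{12}$, these terms then have sum at least $(c-C\delta^p)m_{12}(|\psi_1|+|\psi_2|)\ge0$.

\emph{Step 5: the last statement.} Let $\bar t\ne0$ and $I=\{i:\bar t_i>0\}$. If $I$ has one or two elements, we use $\cK_i$ or $\cK_{ij}$. Suppose that $I$ has at least three elements, and let $J=(\partial_jF_i(\bar t))_{i,j\in I}$.

The eigenvalues of $J$ have positive real part. Indeed, let $J\phi=\zeta\phi$, and choose $i$ with $|\psi_i|$ maximal. Then
\[
\zeta\bar t_i=p\sum_{j\in I\setminus\{i\}}a_{ij}m_{ij}(1+\psi_j/\psi_i).
\]
The real part is positive unless $\psi_j=-\psi_i$ for all $j\ne i$. In that case we repeat the argument with another index $j$ in place of $i$. A third index $h$ has $\psi_h=\psi_j$, so the real part is now positive.

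By Lyapunov's theorem there is a scalar product $Q$ on $\R^I$ with $Q(\phi,J\phi)\ge c\,Q(\phi,\phi)$. Let
\[
\cN(\phi)=Q(\phi_I,\phi_I)^{1/2}+\Lambda\sum_{h\notin I}|\phi_h|,\qquad E=\sum_{h\notin I}t_h^{p-1}|\phi_h| .
\]
As $t\to\bar t$ with positive entries, \eqref{eq:DF} gives
\[
\nabla\cN(\phi)\cdot DF(t)\phi\ge c|\phi_I|-CE+c\Lambda E-o(1)(1+\Lambda)(|\phi_I|+E).
\]
This is nonnegative if $\Lambda$ is large and $t$ lies in a small convex neighborhood of $\bar t$. By homogeneity, the cone generated by this neighborhood is contracting.
\end{proof}

\section{The blow-up argument}\label{sec:blow}

The key point is that a solution close to a multiple of $y^{2s}$ has its trace in a contracting cone, although that trace is close to zero.

\begin{proposition}\label{prop:flat}
Let $v_n\in\cS_{\lambda_n}(B_1^+)$ with $\lambda_n\to0$. Assume that $v_n\to Yg$ uniformly in $B_1^+$, where $g\in[0,\infty)^k\setminus\{0\}$. Then there is a contracting cone containing $u_n(D_{1/2})$ for all large $n$.
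\end{proposition}

\begin{proof}
If $k=2$, the cone $\cK_{12}$ is the whole quadrant. So let $k\ge3$. Put
\[
\eps_n=\beta_n^{-1/(2p)},\qquad w_n=u_n/\eps_n,\qquad\delta_n=\lambda_n+\sup|v_n-Yg|,\qquad\mu_n=\delta_n^{1/2}.
\]
Then $\beta_nF(u_n)=F(w_n)$. In the arguments by contradiction we pass to subsequences without mention.

Let $\xi$ be a linear form on $\R^k$, and let $x_n$ stay in a compact subset of $D_1$. Let $x_n^*$ be \emph{any} maximum point of $\xi(u_n(x))-\mu_n|x-x_n|^2$ on $\overline{D_1}$. Then $|x_n^*-x_n|^2\le C\delta_n/\mu_n\to0$. Lemma \ref{lem:touch}, applied to $\xi(v_n-Yg)$, gives
\begin{equation}\label{eq:T}
\xi(w_n(x_n^*))\ge\xi(w_n(x_n)),\qquad\xi\big(F(w_n(x_n^*))\big)\le\xi(g)+o(1).
\end{equation}
Taking $\xi(t)=-\hat t_i$ and recalling that $R_i\ge0$, we see that $\hat g_i\le0$ for every $i$.

\emph{Step 1: if $\hat g_i<0$, then $w_{i,n}$ is locally bounded in $D_1$, uniformly in $n$.} Suppose that $w_{i,n}(x_n)\to\infty$. Let $x_n'$ and $x_n''$ be maximum points for the forms $t_i$ and $\hat t_i$. By \eqref{eq:T}, $w_{i,n}(x_n')\to\infty$ while $F_i(w_n(x_n'))$ is bounded. Hence $w_{j,n}(x_n')\to0$ for $j\ne i$. Adding the two inequalities that express the maximality of $x_n'$ and $x_n''$, we get
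\[
\sum_{j\ne i}c_{ij}w_{j,n}(x_n'')\le\sum_{j\ne i}c_{ij}w_{j,n}(x_n')\to0 .
\]
So $R_i(w_n(x_n''))\to0$. Then \eqref{eq:T} at $x_n''$ gives $\hat g_i\ge0$, a contradiction.

We now use $c_{ij}c_{ji}=1$. If $\hat g_1=\hat g_2=0$, then $g_h=0$ for $h\ge3$, and so $\hat g_h<0$ for $h\ge3$. The inequalities $\hat g_i\le0$ force $g$ to have at least two positive entries. If it has exactly two, then $\hat g_i=0$ for both. Up to relabeling, we are therefore in one of the cases of the next three steps.

\emph{Step 2: all $\hat g_i<0$, and $I=\{i:g_i>0\}$ has at least three elements.} Let $\mathcal L$ be the set of all limits of sequences $w_{n_l}(x_l)$ with $n_l\to\infty$ and $\limsup|x_l|\le1/2$. By Step 1, $\mathcal L$ is nonempty and compact. By \eqref{eq:T}, every linear form $\xi$ attains its maximum over $\mathcal L$ at some $t$ with $\xi(F(t))\le\xi(g)$.

Let $M_i$ and $m_i$ be the maximum and the minimum of $t_i$ on $\mathcal L$. The forms $\pm t_i$ give
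\begin{equation}\label{eq:box}
M_i^p\sum_{j\ne i}a_{ij}m_j^p\le g_i\le m_i^p\sum_{j\ne i}a_{ij}M_j^p .
\end{equation}
Thus $m_i>0$ for $i\in I$, and $M_i=0$ for $i\notin I$. Let $\Lambda=\max_{i\in I}M_i/m_i$, attained at $i=1$, say. Then \eqref{eq:box} with $i=1$ forces $M_j=\Lambda m_j$ for all $j$. Consequently all the inequalities in \eqref{eq:box} are equalities.

A maximizer of $t_1$ with $F_1(t)\le g_1$ must therefore be $t^*=(M_1,m_2,\dots,m_k)$. So $t^*\in\mathcal L$ and $F_1(t^*)=g_1$. This point is the only maximizer of $t_1-\sum_{j\ne1}t_j$, whence
\[
0\ge\sum_{j\ne1}\big(g_j-F_j(t^*)\big)=(\Lambda^p-1)\sum_{j\ne1}\sum_{h\ne1,j}a_{jh}m_j^pm_h^p .
\]
The last sum is positive, because $I$ has at least three elements. Hence $\Lambda=1$, and $w_n\to t^*\ne0$ uniformly on $D_{1/2}$. Proposition \ref{prop:cones} provides the cone.

\emph{Step 3: $\hat g_1=0$, $\hat g_j<0$ for $j\ne1$, and $g_2,g_3>0$.} We show that $w_{1,n}\to\infty$ uniformly on $D_{1/2}$. By Step 1, this gives $u_n(D_{1/2})\subset\cK_1$ for large $n$.

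Suppose that $w_{1,n}(x_n)\le T$, with $x_n\in D_{1/2}$. For a fixed $\theta\in(0,1)$, let $x_n^*$ minimize
\[
\hat u_{1,n}+\min(u_{2,n},\theta\eps_n)+\min(u_{3,n},\theta\eps_n)+\mu_n|x-x_n|^2
\]
on $\overline{D_1}$. Let $E=\{j\in\{2,3\}:w_{j,n}(x_n^*)<\theta\}$, which we may take independent of $n$. Then $x_n^*$ also minimizes $\hat u_{1,n}+\sum_{j\in E}u_{j,n}+\mu_n|x-x_n|^2$. So $|x_n^*-x_n|\to0$, and \eqref{eq:T} gives
\begin{equation}\label{eq:star}
R_1(w_n(x_n^*))+\sum_{j\in E}\big(g_j-F_j(w_n(x_n^*))\big)\le o(1).
\end{equation}
By minimality, $\hat w_{1,n}(x_n^*)\le T+2$. By Step 1, $w_n(x_n^*)$ is then bounded by a constant independent of $\theta$. We choose $\theta$ so small that $F_j(w_n(x_n^*))\le g_j/2$ for $j\in E$. If $E\ne\emptyset$, this contradicts \eqref{eq:star}. If $E=\emptyset$, then $R_1(w_n(x_n^*))\ge c\theta^{2p}$, which again contradicts \eqref{eq:star}.

\emph{Step 4: $\hat g_1=\hat g_2=0$, $g_1,g_2>0$, and $g_h=0$ for $h\ge3$.} By Step 1, $w_{h,n}$ is locally bounded for $h\ge3$. So \eqref{eq:T}, with the form $-t_1-t_2$, shows that $w_{1,n}+w_{2,n}\ge c$ on $D_{7/8}$ for large $n$. Then \eqref{eq:T}, with the form $t_h$, shows that $w_{h,n}\to0$ uniformly on $D_{3/4}$ for $h\ge3$.

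We claim that $u_n(D_{1/2})\subset\cK_{12}$ for large $n$. If not, after relabeling there are $x_n\in D_{1/2}$ with
\begin{equation}\label{eq:corner}
t_n:=u_{1,n}(x_n)\ge u_{2,n}(x_n),\qquad u_{3,n}(x_n)>\delta u_{2,n}(x_n).
\end{equation}
Note that $t_n\ge c\eps_n$, $t_n\to0$, and $u_{j,n}(x_n)=o(t_n)$ for $j\ne1$. By Lemma \ref{lem:lin}(vi), $\sup_{B_r^+(x_n)}|v_n|\ge cr^{2s}$ for $r\le1/4$. Fix a large constant $K$. There are radii $r_n\to0$ with
\[
\sup_{B^+_{r_n}(x_n)}|v_n|=Kt_n,\qquad r_n^{2s}\le CKt_n .
\]
The functions $V_n=v_n((x_n,0)+r_n\,\cdot)/t_n$ belong to $\cS_{o(1)}(B_2^+)$, with parameters $\tilde\beta_n$. By Proposition \ref{prop:holder} they converge to some $V$, locally uniformly in $B_1^+\cup D_1$, and $V_1(0)=1$. By Lemma \ref{lem:lin}(vi), $|V|\ge cKy^{2s}$, with $c$ independent of $K$.

For $h\ge3$, Lemma \ref{lem:lin}(vii) gives $v_{h,n}\le o(\eps_n)+C\delta_ny^{2s}$ in $B^+_{1/8}(x_n)$. Hence $V_{h,n}\to0$ uniformly in $B_1^+$. On a fixed small disc around $0$ we have $V_{1,n}\ge1/2$. Lemma \ref{lem:touch}, applied there to $V_{3,n}$ with $\mu\to0$, gives $\tilde\beta_nV_{3,n}(0)^p\to0$. By \eqref{eq:corner}, also $\tilde\beta_nV_{2,n}(0)^p\to0$. Since $|V_n|\le K$ on $D_1$, Lemma \ref{lem:harnack} yields
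\[
\sup_{B_1^+}V_{2,n}\le C(K)\big(V_{2,n}(0)+o(1)+\tilde\beta_nV_{2,n}(0)^p\big)\to0 .
\]
Thus $V=(V_1,0,\dots,0)$. Finally, Lemma \ref{lem:lin}(iii), applied to $\hat V_{1,n}$, gives in the limit $cK\le\langle V_1\rangle_{1/2}\le V_1(0)=1$. This is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The case $s>1/2$ is contained in Theorem \ref{thm:holder}, so let $s\le1/2$. We first show that $\lip u\le C$ at every point of $D_{3/4}$. Suppose instead that there are solutions $v_n$, with reaction terms $f_n$, and points $x_n\in D_{3/4}$ such that $L_n=\lip u_n(x_n)\to\infty$. The value $L_n=+\infty$ is allowed.

\emph{Step 1: choice of the scale.} Choose $K_n\to\infty$ with $L_n/K_n\to\infty$. Put
\[
V_n=v_n+f_n(x_n,u_n(x_n))\,Y,\qquad A_n(r)=\sup_{B_r^+(x_n)}|V_n| .
\]
The function $V_n$ has the same trace as $v_n$, but it may change sign. Since $\limsup_{r\to0}A_n(r)/r\ge L_n/2$, there is a largest $r_n\in(0,1/16]$ with $A_n(r_n)\ge K_nr_n$. As $A_n\le C$, we have $r_n\to0$ and $A_n(r_n)=K_nr_n$. The functions
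\[
\tilde V_n=V_n((x_n,0)+r_n\,\cdot)/(K_nr_n)
\]
satisfy $\sup_{B_1^+}|\tilde V_n|=1$, and $|\tilde V_n|\le\max(1,|X|)$ for $|X|\le1/(16r_n)$. They solve the system with reaction terms that vanish at $x=0$ and satisfy \eqref{eq:flip} with $\lambda=Cr_n^{2s}$.

Let $\rho_n=r_n^{-s}$. On $D_{\rho_n}$ the reaction terms are bounded by $Cr_n^s$. So each $\tilde V_{i,n}+Cr_n^sY$ has nonpositive conormal derivative and nonnegative trace, and it is bounded by $C\rho_n$ in $B_{\rho_n}^+$. By Lemma \ref{lem:lin}(v), it is at least $-Cy^2/\rho_n=-Cr_n^sy^2$ in $B_4^+$. Hence, for a suitable $C_1$, the functions
\[
W_n=\tilde V_n+C_1r_n^sY\,(1,\dots,1)
\]
are nonnegative in $B_4^+$. For large $n$ they satisfy
\begin{equation}\label{eq:contra}
W_n\in\cS^{\rm Lip}_{o(1)}(B_4^+),\qquad|W_n|\le5,\qquad\lip\big(W_n(\cdot,0)\big)(0)=L_n/K_n\to\infty .
\end{equation}

\emph{Step 2: the first limit.} By Proposition \ref{prop:holder}, a subsequence of $W_n$ converges uniformly in $B_2^+$ to some $W$, with $\sup_{B_1^+}|W|=1$. If $W(0)\ne0$, then by Proposition \ref{prop:cones} the traces of $W_n$ on a fixed disc lie in a fixed contracting cone. Lemma \ref{lem:kato} then contradicts \eqref{eq:contra}.

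So $W(0)=0$. We apply Proposition \ref{prop:trace} to $W_n/5$, with $\omega\equiv3$, and let $n\to\infty$. This gives
\begin{equation}\label{eq:linear}
|W(x,0)|\le C|x|\quad\text{on }D_1 .
\end{equation}
Let $A(r)=\sup_{B_r^+}|W|$. Lemma \ref{lem:lin}(vi) gives, in the limit,
\begin{equation}\label{eq:doubling}
A(\rho)\ge c(\rho/r)^{2s}A(r)\qquad\text{for }0<\rho\le r\le1 .
\end{equation}

\emph{Step 3: the second limit.} By \eqref{eq:doubling}, the functions $W(\rho\,\cdot)/A(\rho)$ are locally bounded as $\rho\to0$. By Proposition \ref{prop:holder}, applied to the corresponding rescalings of $W_n$, they are also locally equicontinuous. Along some sequence $\varrho_j\to0$ they converge to a nonnegative, $L_a$-harmonic $Z$ on $\R^{N+1}_+$, with $\sup_{B_1^+}|Z|=1$.

We claim that $Z(\cdot,0)=0$. This follows from \eqref{eq:linear} if $A(\varrho_j)/\varrho_j\to\infty$. By \eqref{eq:doubling}, that is always the case when $s<1/2$. Otherwise $s=1/2$ and, along a subsequence, $c\varrho_j\le A(\varrho_j)\le C\varrho_j$. Let $\chi\in C_c(D_2)$ be a nonnegative cutoff equal to $1$ on $D_1$. By Lemma \ref{lem:lin}(vii),
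\[
P[\chi|W(\cdot,0)|](0,\varrho_j)\le|W(0,\varrho_j)|+C\varrho_j\le C\varrho_j .
\]
Dividing by $\varrho_j$ and letting $j\to\infty$, we get $\int_{D_1}|W(x,0)||x|^{-N-1}dx<\infty$. For every $R>0$, Fatou's lemma now gives
\[
\int_{D_R}\frac{|Z(x,0)|}{|x|^{N+1}}\,dx\le\liminf_{j\to\infty}\frac{\varrho_j}{A(\varrho_j)}\int_{D_{R\varrho_j}}\frac{|W(x,0)|}{|x|^{N+1}}\,dx=0,
\]
and the claim is proved.

A nonnegative $L_a$-harmonic function in $\R^{N+1}_+$ that vanishes continuously on $\{y=0\}$ is a multiple of $y^{2s}$, by the boundary Harnack principle \cite{FJK}. Hence $Z=Yg$ with $g\ne0$.

Now choose $n_j\to\infty$ fast enough. By \eqref{eq:contra}, the functions $W_{n_j}(\varrho_j\,\cdot)/A(\varrho_j)$ belong to $\cS^{\rm Lip}_{o(1)}(B_1^+)$ and converge uniformly to $Yg$, while $\lip$ of their traces at $0$ tends to infinity. This contradicts Proposition \ref{prop:flat} and Lemma \ref{lem:kato}. Therefore $u$ is Lipschitz continuous on $D_{3/4}$, with a uniform constant $C_2$.

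\emph{Step 4: the extension.} For small $h\in\R^N$, the function
\[
\big(|v_i(\cdot+(h,0))-v_i|-C_2|h|\big)^+
\]
is a nonnegative subsolution with zero trace on $D_{2/3}$. So its conormal derivative is nonpositive there. Lemma \ref{lem:lin}(i) and the energy estimate bound it by $C|h|$ in $B_{1/2}^+$. Thus $|\nabla_xv|\le C$.

Let $\chi\in C_c^\infty(D_{3/4})$ equal $1$ on $D_{2/3}$. By Lemma \ref{lem:lin}(vii), $|v-P[\chi u]|\le Cy^{2s}$ in $B^+_{3/5}$. Since $\chi u$ is Lipschitz, the formula for the Poisson kernel gives $|P[\chi u](x,y)-\chi u(x)|\le C\omega_s(y)$. Interior estimates then give $|\partial_yv|\le C\omega_s(y)/y$ in $B_{1/2}^+$, and the last statement follows.
\end{proof}

\section{Segregation profiles and optimality}\label{sec:lim}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
By covering, Theorem \ref{thm:holder} holds on $B_{3/4}^+$. This gives a subsequence that converges there in $C^{0,\alpha}$ for all $\alpha<\min(1,2s)$. By \eqref{eq:mass}, $\beta_nF(u_n)$ is bounded in $L^1(D_{3/4})$, so the limit traces are segregated. We test the difference of the equations for $v_n$ and $v_m$ with $\eta^2(v_n-v_m)$, where $\eta$ is a cutoff. This yields
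\[
\int_{B_{1/2}^+}y^a|\nabla(v_n-v_m)|^2\le C\|v_n-v_m\|_{L^\infty(B_{3/4}^+)}\to0 .
\]
The bounds of Theorem \ref{thm:lip} pass to the uniform limit.
\end{proof}

\begin{remark}
One example shows that Theorem \ref{thm:lip} is optimal. Take $a_{12}=a_{21}=1$, $f_{i,\beta}=0$, and $v_h=0$ for $h\ge3$. Let $v_1$ solve the convex variational problem
\[
L_av_1=0,\qquad\dn v_1=-\beta(v_1^+)^p\big((v_1-x_1)^+\big)^p,\qquad v_1=x_1^+\ \text{ on }\partial B_1\cap\{y>0\}.
\]
By comparison, $x_1^+\le v_1\le1$. With $v_2=v_1-x_1$ we obtain a uniformly bounded family of nonnegative solutions of $(P)_\beta$.

By Corollary \ref{cor:lim}, the limit traces are $x_1^+$ and $x_1^-$, which are not $C^1$. If $s<1/2$, Lemma \ref{lem:lin}(vi) shows that the limit satisfies $v_1(0,y)\ge cy^{2s}$. If $s=1/2$, Lemma \ref{lem:lin}(vii) gives, for a cutoff $\chi$ and small $y$,
\[
v_1(0,y)\ge P[\chi x_1^+](0,y)-Cy\ge c\,y\log(1/y).
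\]
Since $v_1(0)=0$, the modulus $\omega_s$ cannot be improved for any $s$.
\end{remark}

\end{document}
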